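\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\barF}{\bar F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Phinf}{\phi_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Bias Expansion\\ for Multiscale Mean Field Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean field approximation replaces a large stochastic system by an ordinary differential equation (ODE). When a population of size $N$ is coupled with a fast environment, the ODE is obtained by averaging. Allmeier and Gast showed that the bias of this approximation is $C/N+o(1/N)$, both at a fixed time and in steady state, and they expressed the steady-state constant through linear systems. We give a short, self-contained proof of their three theorems under the same assumptions. We shift the slow variable by a corrector of size $1/N$ and apply the generator to polynomials of degree one, two and four in the shifted variable. The same computation covers both regimes. It needs no derivative of the ODE flow and no Poisson equation for the slow dynamics. It also identifies the constant in the two cases that they left open: the transient regime, and steady-state metrics that depend on the environment. The remainder is $O(N^{-3/2})$, which is sharp in steady state, where it improves to $O(N^{-2})$ with one more derivative.
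\end{abstract}

\section{Introduction}

Large systems of interacting particles are commonly studied through a deterministic limit, whose justification goes back to Kurtz \cite{kurtz}. For a system of size $N$ with a single timescale, the error that this limit makes on expectations is of order $1/N$ \cite{gast17,ying16}. The leading term of the error can be computed, and adding it to the limit gives the refined mean field approximation \cite{gvh,gbt}.

In many communication and reaction networks the population also interacts with an environment that changes state much faster than any one particle \cite{hunt,benaim,kkp}. The limiting drift is then an average over the local equilibrium of the environment. Allmeier and Gast \cite{ag} extended the $1/N$ expansion to these two-timescale models. They prove it at a fixed time (their Theorem~1) and in steady state (their Theorem~2), and they give a formula for the steady-state constant (their Theorem~3). They later carried their method over to stochastic approximation \cite{ag24}. Related expansions for Markov-modulated ODEs appear in \cite{ms}.

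\paragraph{Contributions}
We give a simpler proof of all three theorems of \cite{ag}, for the same models and the same test functions. Its tools are Kolmogorov's equation, Taylor's formula, Gronwall's lemma and matrix algebra. The constants come directly out of the proof as solutions of linear equations. This gives a characterization of the transient constant, asked for in \cite[Section~6]{ag}, and a formula for test functions that depend on the fast component, left open in \cite[Section~3.3]{ag}. We also settle the $O(1/N^2)$ accuracy announced in \cite{ag} for the refined approximation: it can fail under the regularity assumed there, and it holds with one more derivative.

\paragraph{Methodology \& Earlier Work}
The proof of \cite{ag} transports the test function $h$ along the flow $\phi$ of the ODE. At a fixed time it works with $h\circ\phi_{t-s}$. In steady state it works with the solution of a `slow' Poisson equation, which is an integral of $h\circ\phi_s$, recentred, over an infinite horizon. This requires differentiating the flow twice, bounding the derivatives for all time, and evaluating their integrals at the equilibrium. For these steps \cite{ag} relies on Lemmas~3.5 and~3.6 and Theorem~3.1 of \cite{gvh}.

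Our proof has none of these steps. We study the first two moments of the error, and $h$ enters only through a final Taylor expansion. One identity (Lemma~\ref{lem:moment}) shows that the fourth moment is $O(1/N^2)$ and that the first two moments satisfy linear ODEs up to a small error. A triangle inequality carries the fourth moment bound over to the steady state, where the same ODEs hold with zero time derivatives.

The ingredients have precedents. Removing Markovian noise with a Poisson equation is classical \cite{bmp} and is also used in \cite{ag}. We take the shifted slow variable and its diffusion matrix from Luczak and Norris \cite{ln}, who use them for fluid limit estimates; see \cite{kkp} for central limit theorems. Reading a stationary bias off moment equations is familiar in stochastic approximation \cite{ddb,huo}, and Ying \cite{ying26} does so for heterogeneous mean field models with one timescale. The argument closest to our steady-state computation is that of Madhusudanarao and Singh \cite{mads}. They combine a Poisson correction with mean and covariance balances, for noise that does not depend on the iterate and with the stationary fourth moment bound among the hypotheses. With one timescale, our transient equations reduce to those of \cite{gbt}. Freezing the generator of a fast chain \cite{yz} and combining a finite-time estimate with a contraction \cite{sh} are standard devices. What we add is the observation that these elementary tools suffice for the fully coupled model, in both regimes.

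\paragraph{Roadmap}
Section~\ref{sec:model} recalls the model and its assumptions. Section~\ref{sec:results} states the three theorems, numbered as in \cite{ag}, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:example} checks the constants and the remainder on an exactly solvable model. The appendix proves two short deterministic lemmas.

\section{Stochastic System and Mean Field Approximation}
\label{sec:model}

\subsection{Model}

Let $\calX\subset\R^d$ be convex and compact and let $\calY$ be finite. For each $N$, $(X_t,Y_t)_{t\ge0}$ is a continuous time Markov chain on a countable set $\calX^{(N)}\times\calY$ with $\calX^{(N)}\subset\calX$. Its transitions are
\[
 (x,y)\longrightarrow(x+\ell/N,\,y')\quad\text{at rate }N\alpha_{\ell,y'}(x,y),\qquad(\ell,y')\in\calT .
\]
The set $\calT$ and the functions $\alpha_{\ell,y'}:\calX\times\calY\to[0,\infty)$ do not depend on $N$. We abbreviate $\sum_{(\ell,y')\in\calT}\alpha_{\ell,y'}(x,y)$ to $\sum\alpha$. The symbol $D$ denotes differentiation in the continuous variable, and $M:w=\sum_{i,j}M_{ij}w_{ij}$. Operations on functions act coordinatewise on vectors and matrices.

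\subsection{Drift, Average Drift and Mean Field Approximation}

The drift is $F(x,y)=\sum\alpha\,\ell$. Freezing $x$ gives a generator matrix $K(x)$ on $\calY$, which acts on functions by
\[
 Kg(x,y)=\sum\alpha\,\bigl(g(x,y')-g(x,y)\bigr).
\]
Let the row vector $\pi(x)$ be its stationary distribution, which is unique under the assumptions below. The average of a function $g$ is $\bar g(x)=\sum_y\pi_y(x)g(x,y)$. The mean field approximation is the solution of
\begin{equation}\label{eq:ode}
 \frac{d}{dt}\phi_t(x)=\barF(\phi_t(x)),\qquad\phi_0(x)=x .
\end{equation}
As in \cite{ag}, this is an ODE on $\calX$: its solutions are understood to stay in the set where $\barF$ is defined.

\subsection{Main Assumptions}

Let $\calD^k$ be the class of functions that are $k$ times differentiable in $x$ with a Lipschitz $k$-th derivative. The assumptions are those of \cite{ag}.
\begin{enumerate}[label=$(A_{\arabic*})$]
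 \item\label{A1} $\calT$ is finite and every $\alpha_{\ell,y'}$ belongs to $\calD^2$.
 \item\label{A2} For every $x\in\calX$, $K(x)$ has exactly one recurrent class. Transient states are allowed.
 \item\label{A3} The ODE has an equilibrium $\Phinf\in\calX$, and there are $a,b>0$ such that $|\phi_t(x)-\Phinf|\le ae^{-bt}$ for all $x\in\calX$ and $t\ge0$.
\end{enumerate}
We may assume that $\calX$ has nonempty interior. Otherwise, we take coordinates on its affine hull and project the vectors $\ell$ onto the directions of that hull. This changes neither the chain, nor $K$, nor $\barF$.

\subsection{Correctors}

The corrector of $g$ is the function $G_g$ on $\calX\times\calY$ that solves the finite linear system
\begin{equation}\label{eq:poisson}
 KG_g=\bar g-g,\qquad \bar G_g=0
\end{equation}
(see Lemma~\ref{lem:fast}). In the notation of \cite{ag}, $G_g=-K^+g$. We write $G=G_F$ and define
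\[
 R_g(x,y)=\sum\alpha\,DG_g(x,y')\,\ell,\qquad
 \Gamma(x,y)=\sum\alpha\,\Delta\Delta^T,\quad\text{where }\Delta=\ell+G(x,y')-G(x,y).
\]
Finally, let $A=D\barF$ and $B=D^2\barF$.

\section{Main Results}
\label{sec:results}

All the constants come from one linear system, for a vector $v$ and a matrix $w$:
\begin{equation}\label{eq:vw}
 \dot v=Av+\tfrac12B:w+\bar R_F,\qquad\qquad \dot w=Aw+wA^T+\bar\Gamma .
\end{equation}

\subsection{Transient Regime}

\begin{theorem}\label{thm:transient}
Assume \ref{A1} and \ref{A2}, and start the chain at $(x,y)$. Let $(v_s,w_s)$ solve \eqref{eq:vw}, with coefficients evaluated at $\phi_s(x)$ and with $v_0=G(x,y)$, $w_0=0$. For every $h\in\calD^2(\calX)$ and $t>0$, uniformly in the initial state,
\[
 N\bigl(\E h(X_t)-h(\phi_t(x))\bigr)=C_h(t)+O(N^{-1/2}),
\]
where $C_h(t)=Dh(\phi_t(x))\,v_t+\frac12D^2h(\phi_t(x)):w_t$.
\end{theorem}

\noindent\emph{Main elements of the proof.}
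The first two moments of $X_t-\phi_t(x)+G(X_t,Y_t)/N$, multiplied by $N$, solve \eqref{eq:vw} up to a small error. The full proof is in Section~\ref{sec:transient}.

\subsection{Steady-State Results}

\begin{theorem}\label{thm:steady}
Assume \ref{A1}--\ref{A3}, and for each $N$ let $(X_\infty,Y_\infty)$ follow a stationary distribution of the chain. With coefficients evaluated at $\Phinf$, the system \eqref{eq:vw} has a unique constant solution $(v,w)$. For every $h\in\calD^2(\calX\times\calY)$,
\[
 N\bigl(\E h(X_\infty,Y_\infty)-\bar h(\Phinf)\bigr)=C_h+O(N^{-1/2}),
\]
where $C_h=D\bar h(\Phinf)\,v+\frac12D^2\bar h(\Phinf):w+\bar R_h(\Phinf)$.
\end{theorem}

\noindent\emph{Main elements of the proof.}
We apply the transient computation to the stationary chain and the constant trajectory $\Phinf$. The full proof is in Section~\ref{sec:steady}.

\subsection{Steady-State Refinement}

The next theorem splits $C_h$ into the five terms used in \cite{ag} and gives the accuracy of the refined approximation for smoother data. Let $Q(x,y)=\sum\alpha\,\ell\ell^T$ and $P(x,y)=\sum\alpha\,G(x,y')\ell^T$.

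\begin{theorem}\label{thm:refinement}
In the setting of Theorem~\ref{thm:steady}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $h\in\calD^2(\calX)$, then
\[
 C_h=Dh(\Phinf)(V+T+S)+\tfrac12D^2h(\Phinf):(W+U),
\]
where the five terms are the unique solutions of the following equations, evaluated at $\Phinf$:
\begin{gather*}
 AW+WA^T=-\bar Q,\qquad AU+UA^T=-\bar P-\bar P^T,\\
 AV=-\tfrac12B:W,\qquad AT=-\tfrac12B:U,\qquad AS=-\bar R_F .
\end{gather*}
\item If the rates and $h$ belong to $\calD^3(\calX\times\calY)$, then
$\E h(X_\infty,Y_\infty)=\bar h(\Phinf)+C_h/N+O(N^{-2})$.
\end{enumerate}
\end{theorem}

The terms $V,W,T,S$ agree with those of \cite{ag}. If $\tilde U$ denotes the matrix defined in \cite[Proposition~7]{ag}, then $U=-(\tilde U+\tilde U^T)$. Section~\ref{sec:example} confirms that this change of normalization is needed. It also shows that (ii) is false for $h\in\calD^2$.

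\section{Proofs}
\label{sec:proofs}

We write $\eps=1/N$ and work on a fixed interval $[0,t_0]$. The constants in $O(\cdot)$, and the constants $C$ and $c$, may depend on the model, the test function and $t_0$. They do not depend on $N$, on $t\in[0,t_0]$, on the state or on the initial distribution.

\subsection{Generator and Fast Process}

The generator of the chain is $Lg(x,y)=N\sum\alpha\,\bigl(g(x+\eps\ell,y')-g(x,y)\bigr)$, where terms of zero rate are omitted. For each $N$ the rates are bounded. Hence Kolmogorov's equation
\[
 \frac{d}{dt}\E g(t,X_t,Y_t)=\E\bigl[(\partial_t+L)g(t,X_t,Y_t)\bigr]
\]
holds whenever $g$ and $\partial_tg$ are bounded and continuous in $t$.

We need the following standard facts on finite chains, proved in Appendix~\ref{app:fast}.

\begin{lemma}\label{lem:fast}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\alph*)]
\item There are $C,c>0$ such that $|re^{\tau K(x)}|\le Ce^{-c\tau}|r|$ for all $x\in\calX$, all $\tau\ge0$ and all row vectors $r$ whose entries sum to zero.
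\item The system \eqref{eq:poisson} has a unique solution. If the rates and $g$ are in $\calD^k$, so are $\bar g$ and $G_g$.
\end{enumerate}
\end{lemma}

In particular, $\barF$, $G$ and $\Gamma$ are in $\calD^2$, and $R_g\in\calD^1$ when $g\in\calD^2$. For $g\in\calD^1$, Taylor's formula gives $\eps LG_g=KG_g+\eps R_g+O(\eps^2)$. By \eqref{eq:poisson}, this reads
\begin{equation}\label{eq:avg}
 g+\eps LG_g=\bar g+\eps R_g+O(\eps^2).
\end{equation}

\subsection{The Moment Identity}

Let $(x_t)$ be any solution of the ODE \eqref{eq:ode}. Define the error and the corrected error by
\[
 \xi_t=X_t-x_t,\qquad Z_t=\xi_t+\eps G(X_t,Y_t).
\]
Both are bounded uniformly in $N$.

\begin{lemma}\label{lem:moment}
For every polynomial $f$ on $\R^d$, with $R_F$ and $\Gamma$ evaluated at $(X_t,Y_t)$,
\begin{equation}\label{eq:moment}
 \frac{d}{dt}\E f(Z_t)=\E\Bigl[Df(Z_t)\bigl(\barF(X_t)-\barF(x_t)+\eps R_F\bigr)+\frac\eps2D^2f(Z_t):\Gamma\Bigr]+O(\eps^2).
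\end{equation}
\end{lemma}

\begin{proof}
Let $z=x-x_t+\eps G(x,y)$. Since $L$ maps the function $x$ to $F$, equation \eqref{eq:avg} with $g=F$ gives
\[
 (\partial_t+L)z=\barF(x)-\barF(x_t)+\eps R_F+O(\eps^2).
\]
The transition $(\ell,y')$ changes $z$ by $\delta=\eps\Delta+O(\eps^2)$. It therefore changes $f(z)$ by
\[
 Df(z)\,\delta+\tfrac12\eps^2D^2f(z):\Delta\Delta^T+O(\eps^3).
\]
Summing against the rates $N\alpha$ gives $(\partial_t+L)f(z)=Df(z)(\partial_t+L)z+\frac\eps2D^2f(z):\Gamma+O(\eps^2)$. Now apply Kolmogorov's equation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transient} (Transient Regime)}
\label{sec:transient}

Take $x_t=\phi_t(x)$, so that $Z_0=\eps G(x,y)$.

\paragraph{Step 1: the fourth moment.}
Use \eqref{eq:moment} with $f(z)=|z|^4$. We have $|\barF(X_t)-\barF(x_t)|\le C(|Z_t|+\eps)$, so
\[
 \frac{d}{dt}\E|Z_t|^4\le C\,\E\bigl[|Z_t|^4+\eps|Z_t|^3+\eps|Z_t|^2+\eps^2\bigr]\le C'\bigl(\E|Z_t|^4+\eps^2\bigr).
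\]
The second inequality holds because $Z_t$ is bounded and $\eps|z|^2\le|z|^4+\eps^2$. By Gronwall's lemma, $\E|Z_t|^4=O(\eps^2)$. Since $Z_t-\xi_t=O(\eps)$, H\"older's inequality gives
\begin{equation}\label{eq:size}
 \E|Z_t|^k+\E|\xi_t|^k=O(\eps^{k/2}),\qquad k=1,2,3,4.
\end{equation}
Steps 2 and 3 use the initial condition only through \eqref{eq:size}.

\paragraph{Step 2: the law of the fast component.}
Let the row vector $p_s$ be the law of $Y_s$, and fix $t$. For $s\le t$, Kolmogorov's equation reads
\[
 \dot p_s=Np_sK(x_t)+Nr_s,\qquad r_s=\E\bigl[K_{Y_s,\cdot}(X_s)-K_{Y_s,\cdot}(x_t)\bigr].
\]
The entries of $r_s$ sum to zero, and $|r_s|\le C\,\E|X_s-x_t|=O(\sqrt\eps+t-s)$. Set $\eta_t=\sqrt\eps+e^{-cNt}$. Variation of constants and Lemma~\ref{lem:fast}(a) give
\[
 p_t-\pi(x_t)=\bigl(p_0-\pi(x_t)\bigr)e^{NtK(x_t)}+N\int_0^tr_s\,e^{N(t-s)K(x_t)}\,ds=O(\eta_t).
\]
Hence, for every $g$ that is Lipschitz in $x$,
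\begin{equation}\label{eq:law}
 \E g(X_t,Y_t)=\E g(x_t,Y_t)+O(\sqrt\eps)=\bar g(x_t)+O(\eta_t).
\end{equation}

\paragraph{Step 3: the first two moments.}
Let $v^N_t=N\E Z_t$ and $w^N_t=N\E[Z_tZ_t^T]$. Since $\bar G=0$, equation \eqref{eq:law} gives $N\E\xi_t=v^N_t+O(\eta_t)$. By \eqref{eq:size}, $N\E[\xi_t\xi_t^T]=w^N_t+O(\sqrt\eps)$ and $N\E|\xi_t|^3=O(\sqrt\eps)$. So for every $u\in\calD^2(\calX)$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
 N\bigl(\E u(X_t)-u(x_t)\bigr)=Du(x_t)\,v^N_t+\tfrac12D^2u(x_t):w^N_t+O(\eta_t).
\end{equation}
We now apply \eqref{eq:moment} twice. For $f(z)=z_i$, we expand the drift by \eqref{eq:taylor} with $u=\barF$. For $f(z)=z_iz_j$, we use \eqref{eq:size} and
\[
 \barF(X_t)-\barF(x_t)+\eps R_F=A(x_t)Z_t+O(|Z_t|^2+\eps).
\]
We evaluate $\E R_F$ and $\E\Gamma$ by \eqref{eq:law} and multiply by $N$. With coefficients taken at $x_t$, the result is
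\begin{equation}\label{eq:approx}
 \dot v^N_t=Av^N_t+\tfrac12B:w^N_t+\bar R_F+O(\eta_t),\qquad
 \dot w^N_t=Aw^N_t+w^N_tA^T+\bar\Gamma+O(\eta_t).
\end{equation}

\paragraph{Conclusion.}
This is the linear system \eqref{eq:vw} with an error whose integral over $[0,t_0]$ is $O(\sqrt\eps)$. Moreover $v^N_0=v_0$ and $w^N_0=O(\eps)$. Gronwall's lemma gives $(v^N_t,w^N_t)=(v_t,w_t)+O(\sqrt\eps)$. For a fixed $t>0$ we have $\eta_t=O(\sqrt\eps)$, with a constant that depends on $t$. The theorem is then \eqref{eq:taylor} with $u=h$.\qed

\subsection{Proof of Theorem~\ref{thm:steady} (Steady State)}
\label{sec:steady}

Assumption \ref{A3} enters only through the following familiar consequences of exponential stability. Appendix~\ref{app:stable} derives them from \ref{A3} as stated, allowing $\Phinf$ to lie on the boundary of $\calX$.

\begin{lemma}\label{lem:stable}
Assume \ref{A1}--\ref{A3}. All eigenvalues of $A(\Phinf)$ have negative real part, and there is $t_0>0$ such that $|\phi_{t_0}(x)-\Phinf|\le\frac12|x-\Phinf|$ for all $x\in\calX$.
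\end{lemma}

Take this $t_0$, start the chain in its stationary distribution, and let $x_t\equiv\Phinf$. Write $\|\cdot\|_4$ for the $L^4$ norm. Step~1 is uniform in the initial state, so it applies conditionally on $(X_0,Y_0)$. Therefore
\[
 \|\xi_0\|_4=\|\xi_{t_0}\|_4\le\|X_{t_0}-\phi_{t_0}(X_0)\|_4+\|\phi_{t_0}(X_0)-\Phinf\|_4\le C\sqrt\eps+\tfrac12\|\xi_0\|_4 .
\]
Thus \eqref{eq:size} holds for the stationary chain, and so do \eqref{eq:law}--\eqref{eq:approx}. We use them at $t=t_0$, where $\eta_t=O(\sqrt\eps)$.

By stationarity, the left-hand sides of \eqref{eq:approx} vanish. By Lemma~\ref{lem:stable}, $A$ is invertible. So is the map $w\mapsto Aw+wA^T$, whose eigenvalues are sums of two eigenvalues of $A$. Hence \eqref{eq:vw} has a unique constant solution $(v,w)$, and $(v^N,w^N)=(v,w)+O(\sqrt\eps)$.

Stationarity also gives $\E LG_h=0$, so \eqref{eq:avg} implies
\begin{equation}\label{eq:h}
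 \E h(X_\infty,Y_\infty)=\E\bar h(X_\infty)+\eps\,\E R_h(X_\infty,Y_\infty)+O(\eps^2).
\end{equation}
Apply \eqref{eq:taylor} to $\bar h$ and \eqref{eq:law} to $R_h$.\qed

\subsection{Proof of Theorem~\ref{thm:refinement} (Refinement)}

\paragraph{(i) The five correction terms.}
For $h\in\calD^2(\calX)$ we have $\bar h=h$ and $R_h=0$. Write $G=G(x,y)$ and $G'=G(x,y')$. Since $\Delta+G=\ell+G'$,
\[
 \Delta\Delta^T=(\ell+G')(\ell+G')^T-GG^T-\Delta G^T-G\Delta^T .
\]
Sum against the rates and use $\sum\alpha\,\Delta=F+KG=\barF$. This gives
\[
 \Gamma=Q+P+P^T+K(GG^T)-\barF G^T-G\barF^T .
\]
The last three terms have average zero, because $\pi K=0$ and $\bar G=0$. So $\bar\Gamma=\bar Q+\bar P+\bar P^T$. By linearity, $w=W+U$ and $v=V+T+S$.

\paragraph{(ii) The $O(1/N^2)$ remainder.}
We stay in steady state and drop the time index. We already know that $\E\xi=O(\eps)$ and $\E|\xi|^2=O(\eps)$. For $g\in\calD^1$, equation \eqref{eq:avg} and a first order expansion of $\bar g$ therefore improve \eqref{eq:law} to
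\begin{equation}\label{eq:law2}
 \E g(X,Y)=\bar g(\Phinf)+O(\eps).
\end{equation}
Substituting $Z=\xi+\eps G$ in \eqref{eq:moment} gives
\[
 \E\bigl[Df(\xi)\barF(X)\bigr]+\eps\,\E\bigl[G^TD^2f(\xi)\barF(X)+Df(\xi)R_F+\tfrac12D^2f(\xi):\Gamma\bigr]=O(\eps^2).
\]
The second bracket is a $\calD^1$ function of $(X,Y)$. By \eqref{eq:law2} and $\barF(\Phinf)=0$,
\begin{equation}\label{eq:moment2}
 \E\bigl[Df(\xi)\barF(X)\bigr]+\eps\bigl(Df(0)\bar R_F(\Phinf)+\tfrac12D^2f(0):\bar\Gamma(\Phinf)\bigr)=O(\eps^2).
\end{equation}
Let $q$ be a homogeneous cubic polynomial. Then $f(z)=-\int_0^\infty q(e^{sA}z)\,ds$ is a homogeneous cubic polynomial with $Df(z)Az=q(z)$. For this $f$, \eqref{eq:moment2} gives $\E q(\xi)=O(\E|\xi|^4+\eps^2)=O(\eps^2)$.

So in any Taylor expansion at $\Phinf$, the cubic terms and the quartic remainder have expectation $O(\eps^2)$. Since $\barF\in\calD^3$, equation \eqref{eq:moment2} with $f(z)=z_i$ and $f(z)=z_iz_j$ shows that $(N\E\xi,N\E[\xi\xi^T])$ solves the equations defining $(v,w)$ up to $O(\eps)$. It therefore equals $(v,w)+O(\eps)$. To finish, expand $\bar h\in\calD^3$ to third order in \eqref{eq:h} and apply \eqref{eq:law2} to $R_h$.\qed

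\section{Example: Particles Copying a Fast Signal}
\label{sec:example}

\subsection{Model Description}

A signal $Y\in\{0,1\}$ flips at rate $N$. Each of $N$ particles copies the current signal at rate $1$, and $X$ is the fraction of particles in state $1$. Thus $X$ increases by $1/N$ at rate $Ny(1-x)$ and decreases by $1/N$ at rate $N(1-y)x$. We have $F=y-x$ and $\barF=\frac12-x$, so \ref{A1}--\ref{A3} hold with $\Phinf=\frac12$. Writing $\sigma=y-\frac12$, we find
\[
 A=-1,\quad B=0,\quad G=\sigma/2,\quad R_F=0,\quad \bar Q=\tfrac12,\quad \bar P=\tfrac18 .
\]
Hence $v_t=\frac12\sigma_0e^{-t}$ in the transient regime. In steady state, $W=\frac14$, $U=\frac18$ and $w=\frac38$.

\subsection{Comparison with the Exact Solution}

Let $\xi=x-\frac12$. The moment equations of this model are closed:
\begin{gather*}
 L\sigma=-2N\sigma,\qquad L\xi=\sigma-\xi,\\
 L(\xi\sigma)=\tfrac14-(2N+1)\xi\sigma,\qquad L\xi^2=2\xi\sigma-2\xi^2+\tfrac1N\bigl(\tfrac12-2\xi\sigma\bigr).
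\end{gather*}
Solving them gives
\[
 \E X_t-\phi_t(x)=\sigma_0\,\frac{e^{-t}-e^{-2Nt}}{2N-1},\qquad
 \E\bigl(X_\infty-\tfrac12\bigr)^2=\frac{3}{8N+4},
\]
in agreement with $v_t$ and $w$. Here $\tilde U=-\frac1{16}$, so using $\tilde U$ in place of $U$ would predict $\frac3{16}$ instead of $\frac38$.

Now take $h(x)=|x-\frac12|^3$. This function is in $\calD^2$, and $h(\Phinf)=C_h=0$. By Jensen's inequality,
\[
 \E h(X_\infty)\ge\Bigl(\frac{3}{8N+4}\Bigr)^{3/2}.
\]
The remainder in Theorem~\ref{thm:steady} is therefore sharp, and the refined approximation need not be $O(1/N^2)$-accurate for $h\in\calD^2$.

\section{Conclusion}

After a shift of order $1/N$, the slow component of a two-timescale model obeys, to the order that matters for the bias, the moment equations of a model with one timescale. The environment changes the diffusion matrix from $\bar Q$ to $\bar\Gamma$, adds the drift $\bar R_F/N$, and moves the initial condition by $G(x,y)/N$. The transient and steady-state expansions of \cite{ag} correspond to a time-dependent solution and to the constant solution of the resulting linear system.

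\begin{thebibliography}{99}\small

\bibitem{ag} S. Allmeier and N. Gast. Bias and refinement of multiscale mean field models. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 7(1), 2023. arXiv:2211.11382.

\bibitem{ag24} S. Allmeier and N. Gast. Computing the bias of constant-step stochastic approximation with Markovian noise. \emph{Advances in Neural Information Processing Systems} 37, 2024. arXiv:2405.14285.

\bibitem{benaim} M. Bena\"im and J.-Y. Le Boudec. A class of mean field interaction models for computer and communication systems. \emph{Performance Evaluation} 65, 2008.

\bibitem{bmp} A. Benveniste, M. M\'etivier and P. Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{ddb} A. Dieuleveut, A. Durmus and F. Bach. Bridging the gap between constant step size stochastic gradient descent and Markov chains. \emph{Ann. Statist.} 48(3), 2020.

\bibitem{gast17} N. Gast. Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1(1), 2017.

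\bibitem{gbt} N. Gast, L. Bortolussi and M. Tribastone. Size expansions of mean field approximation: transient and steady-state analysis. \emph{Performance Evaluation} 129, 2019.

\bibitem{gvh} N. Gast and B. Van Houdt. A refined mean field approximation. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1(2), 2017.

\bibitem{hunt} P. J. Hunt and T. G. Kurtz. Large loss networks. \emph{Stochastic Process. Appl.} 53, 1994.

\bibitem{huo} D. Huo, Y. Zhang, Y. Chen and Q. Xie. The collusion of memory and nonlinearity in stochastic approximation with constant stepsize. \emph{Advances in Neural Information Processing Systems} 37, 2024. arXiv:2405.16732.

\bibitem{kkp} H.-W. Kang, T. G. Kurtz and L. Popovic. Central limit theorems and diffusion approximations for multiscale Markov chain models. \emph{Ann. Appl. Probab.} 24(2), 2014.

\bibitem{kurtz} T. G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} 7, 1970.

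\bibitem{ln} M. J. Luczak and J. R. Norris. Averaging over fast variables in the fluid limit for Markov chains: application to the supermarket model with memory. \emph{Ann. Appl. Probab.} 23(3), 2013. arXiv:1001.0895.

\bibitem{mads} A. Ch. Madhusudanarao and R. Singh. Stationary bias and extrapolation in nonlinear two-timescale stochastic approximation. arXiv:2610.10246, 2026.

\bibitem{ms} P. Monmarch\'e and E. Strickler. Asymptotic expansion of the invariant measure for Markov-modulated ODEs at high frequency. arXiv:2309.16464, 2023.

\bibitem{sh} A. M. Stuart and A. R. Humphries. \emph{Dynamical Systems and Numerical Analysis}. Cambridge University Press, 1996.

\bibitem{yz} G. Yin and Q. Zhang. \emph{Continuous-Time Markov Chains and Applications: A Two-Time-Scale Approach}. Second edition, Springer, 2013.

\bibitem{ying16} L. Ying. On the approximation error of mean-field models. \emph{Proc. ACM SIGMETRICS}, 2016.

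\bibitem{ying26} L. Ying. Second-order steady-state approximation of heterogeneous mean-field models. arXiv:2611.24123, 2026.

\end{thebibliography}

\appendix

\section{Technical Lemmas and Proofs}

\subsection{Proof of Lemma~\ref{lem:fast}}
\label{app:fast}

(a) By \ref{A2}, a recurrent state can be reached from every state, so the stochastic matrix $e^{K(x)}$ has a positive column. The function $x\mapsto\max_{y'}\min_y(e^{K(x)})_{y,y'}$ is thus positive and continuous on the compact set $\calX$, and so it is at least some $\theta\in(0,1)$. Subtract $\theta$ from each entry of a maximizing column. This leaves a nonnegative matrix with row sums $1-\theta$, and it does not change $re^{K(x)}$ when $r$ sums to zero. Hence $|re^{K(x)}|_1\le(1-\theta)|r|_1$. Iterating proves (a), since stochastic matrices preserve the sum of a row vector and do not increase its $\ell^1$ norm.

(b) Let $\one$ be the column of ones. By (a), $e^{\tau K}\to\one\pi$, so the kernel of $K$ consists of the constant vectors. This gives uniqueness in \eqref{eq:poisson}.

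For any probability row vector $\nu$, the matrix $\one\nu-K$ is invertible. Indeed, if $(\one\nu-K)u=0$, multiplying by $\pi$ gives $\nu u=0$. Then $Ku=0$, so $u$ is constant, and $\nu u=0$ forces $u=0$. With $\nu$ the uniform distribution, we claim that
\[
 \pi=\nu(\one\nu-K)^{-1},\qquad G_g=(\one\pi-K)^{-1}(g-\bar g).
\]
The first formula follows from $\pi(\one\nu-K)=\nu$. For the second, multiplying $(\one\pi-K)G_g=g-\bar g$ by $\pi$ gives $\bar G_g=0$, and then $KG_g=\bar g-g$. By Cramer's rule, these formulas preserve the class $\calD^k$, because the determinants do not vanish on the compact set $\calX$.\qed

\subsection{Proof of Lemma~\ref{lem:stable}}
\label{app:stable}

Translate so that $\Phinf=0$. In this proof the constants are uniform in $t\ge0$ and $x\in\calX$. Let $\gamma$ be the largest real part of an eigenvalue of $A=A(0)$, and let $\beta>\gamma$. Then $e^{\gamma t}\le\|e^{tA}\|\le Ce^{\beta t}$. Since $\barF(x)=Ax+O(|x|^2)$, variation of constants gives
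\begin{equation}\label{eq:duhamel}
 |\phi_t(x)-e^{tA}x|\le C\int_0^te^{\beta(t-s)}|\phi_s(x)|^2\,ds .
\end{equation}
By \ref{A3}, $|\phi_s(x)|^2\le ae^{-bs}|\phi_s(x)|$. As $e^{-bs}$ is integrable, Gronwall's lemma applied to $e^{-\beta t}|\phi_t(x)|$ yields
\begin{equation}\label{eq:growth}
 |\phi_t(x)|\le Ce^{\beta t}|x| .
\end{equation}
If $\gamma<0$, we take $\beta<0$ and the lemma follows.

Suppose that $\gamma\ge0$, and take $\beta=\gamma+b/4>0$. Inserting \eqref{eq:growth} in \eqref{eq:duhamel} and using \ref{A3} gives
\[
 |e^{tA}x|\le ae^{-bt}+Ce^{2\beta t}|x|^2 .
\]
Let $\rho=e^{-(\beta+b/2)t}\le1$. By convexity $\rho x\in\calX$. Applying the last bound to $\rho x$ and dividing by $\rho$ gives
\[
 |e^{tA}x|\le Ce^{(\beta-b/2)t}=Ce^{(\gamma-b/4)t}\qquad\text{for all }x\in\calX .
\]
Since $\calX$ spans $\R^d$, this contradicts $\|e^{tA}\|\ge e^{\gamma t}$ for large $t$.\qed

\end{document}
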